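\documentclass[letterpaper, DIV=16]{scrartcl}

\usepackage{amssymb, amsthm, mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}_N}
\newcommand{\bs}{\pmb{\sigma}}
\newcommand{\bt}{\pmb{\tau}}

\begin{document}

\title{A Short Proof that Quantum $p$-Spin Glasses \\ Converge to the Quantum Random Energy Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
Kouraich, Manai and Warzel showed that the pressure of $p$-spin glasses in a transverse field tends to that of the quantum random energy model as $p\to\infty$. We give a short proof of their theorem under the same hypotheses. It rests on the observation that the product of the random potential and the transverse field operator has norm $O(N^2/\sqrt p)$, which can be read off from the covariance of the energies at neighboring configurations. A matrix inequality then splits the partition function into a classical and a paramagnetic part. No analysis of the geometry of the energy landscape is needed.

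\section{Introduction}

The quantum random energy model (QREM) is one of the few quantum spin glasses with an explicit phase diagram. Its pressure was predicted by Goldschmidt~\cite{Gol90} and derived rigorously by Manai and Warzel~\cite{MW20}. For $p$-spin interactions in a transverse field, by contrast, one only has a Parisi-type variational formula~\cite{MW25}. That the QREM describes these models at large $p$ was first proved for a joint limit with $p/\ln N\to\infty$ in~\cite{MW21}. The case in which the number of spins $N$ is sent to infinity first was settled by Kouraich, Manai and Warzel~\cite{KMW25}.

This note gives a simpler proof of the latter result. Apart from textbook facts on matrices and Gaussian vectors, its only input is Derrida's formula~\eqref{eq:REM} for independent energies.

\subsection{Classical case}

Let $\Q:=\{-1,1\}^N$, and write $r_N(\bs,\bt):=N^{-1}\sum_{j=1}^N\sigma_j\tau_j$ for the overlap. For each integer $p\geq2$, we consider a centered Gaussian process $U_p$ on $\Q$ such that
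\begin{equation}\label{eq:cov}
\E\left[U_p(\bs)U_p(\bt)\right]=N\,c_{p,N}\big(r_N(\bs,\bt)\big),
\qquad
\lim_{N\to\infty}\ \sup_{x\in[-1,1]}\left|c_{p,N}(x)-x^p\right|=0 .
\end{equation}
The basic example, with $c_{p,N}(x)=x^p$, is built from independent standard Gaussian couplings:
\begin{equation}\label{eq:pure}
U_p(\bs)=N^{\frac{1-p}{2}}\sum_{j_1,\dots,j_p=1}^N g_{j_1,\dots,j_p}\,\sigma_{j_1}\cdots\sigma_{j_p}.
\end{equation}
The value $p=\infty$ stands for the random energy model (REM), in which the $U_\infty(\bs)$ are independent centered Gaussians of variance $N$. With $\beta_c:=\sqrt{2\ln2}$, Derrida's formula (\cite{Der81}, see \cite[Ch.~9]{Bov06} for a proof) reads
\begin{equation}\label{eq:REM}
\lim_{N\to\infty}\frac1N\,\E\Big[\ln 2^{-N}\sum_{\bs\in\Q}e^{-\beta U_\infty(\bs)}\Big]
=\Phi_\infty(\beta,0):=
\begin{cases}
\frac12\beta^2, & 0\leq\beta\leq\beta_c,\\
\beta\beta_c-\frac12\beta_c^2, & \beta>\beta_c .
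\end{cases}
\end{equation}
It is known that the classical $p$-spin pressure approaches this value as $p\to\infty$~\cite{Der81,Tal00,BKL02}. We will obtain this fact along the way.

\subsection{Quantum case}

We regard $U_p$ as a multiplication operator on $\ell^2(\Q)$. If $F_j$ flips the $j$th spin, the transverse field operator and the Hamiltonian are
\[
(T\psi)(\bs):=\sum_{j=1}^N\psi(F_j\bs),\qquad H_{p,N}:=U_p-\Gamma T .
\]
Since $T$ is a sum of $N$ Pauli matrices acting on different spins, $\tr e^{sT}=(2\cosh s)^N$ for all real $s$. The pressure at inverse temperature $\beta$ and the limiting pressure of the QREM are
\[
\Phi_{p,N}(\beta,\Gamma):=\frac1N\ln\left(2^{-N}\tr e^{-\beta H_{p,N}}\right),
\qquad
\Phi_\infty(\beta,\Gamma):=\max\left\{\Phi_\infty(\beta,0),\ \ln\cosh(\beta\Gamma)\right\}.
\]

\begin{theorem}[\cite{KMW25}]\label{thm:main}
Under assumption~\eqref{eq:cov}, for all $\beta,\Gamma\geq0$:
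\begin{equation}\label{eq:main}
\lim_{p\to\infty}\liminf_{N\to\infty}\E\left[\Phi_{p,N}(\beta,\Gamma)\right]
=\lim_{p\to\infty}\limsup_{N\to\infty}\E\left[\Phi_{p,N}(\beta,\Gamma)\right]
=\Phi_\infty(\beta,\Gamma).
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. We first comment on its relation to earlier work.
\begin{enumerate}
\item The difficulty lies in the upper bound. Following the strategy of~\cite{MW20,MW21}, the authors of~\cite{KMW25} group the configurations with $U_p<-\varepsilon N$ into clusters. They bound the cluster diameters by a last-exit construction and a union bound over self-avoiding chains, and then use an estimate for $T$ on Hamming balls~\cite{FT05}. Self-averaging and the classical limit theorem complete their argument. We replace these steps by a bound on the single norm $\|U_pT\|$ (Lemma~\ref{lem:product}). This bound, and its use through Lemma~\ref{lem:trace}, are what is new here. The remaining tools are known and are credited where they appear.

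\item The argument is quantitative. It shows that for every $p\geq2$ and all $\beta,\Gamma\geq0$,
\begin{equation}\label{eq:rate}
\limsup_{N\to\infty}\E\left[\Phi_{p,N}(\beta,\Gamma)\right]\leq\Phi_\infty(\beta,\Gamma)+\beta\sqrt\Gamma\,\Big(\frac5p\Big)^{1/4}.
\end{equation}
The true correction is predicted to be of order $1/p$ (see~\cite{DT90} and the discussion in~\cite{KMW25}). We do not prove that prediction.

\item For $p=\infty$, the proof of Lemma~\ref{lem:product} applies with $a=b=0$ and gives $\E[\|U_\infty T\|^2]\leq5N^3$. Together with~\eqref{eq:two} and~\eqref{eq:upper}, this also recovers the formula of~\cite{Gol90,MW20} for the quenched pressure of the QREM.
\end{enumerate}

\section{Proof of the main result}\label{sec:proof}

We prove matching lower and upper bounds. Both use the following standard consequence of Gaussian interpolation (cf.~\cite{GT02}, and~\cite{Cra07} for quantum spin glasses). Vectors are identified with diagonal matrices.

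\begin{lemma}\label{lem:compare}
Let $K$ be a symmetric matrix with non-negative entries, indexed by a finite set $S$, and let $V,W$ be centered Gaussian vectors in $\mathbb{R}^S$ with covariance matrices $C_V,C_W$. Then
\[
\left|\E\left[\ln\tr e^{K+V}\right]-\E\left[\ln\tr e^{K+W}\right]\right|\leq\max_{x,y\in S}\left|C_V(x,y)-C_W(x,y)\right| .
\]
\end{lemma}

\begin{proof}
Let $Z(v):=\tr e^{K+v}$ for $v\in\mathbb{R}^S$. By Duhamel's formula,
\[
\partial_xZ=\langle x|e^{K+v}|x\rangle,\qquad
\partial_x\partial_yZ=\int_0^1\langle x|e^{s(K+v)}|y\rangle\,\langle y|e^{(1-s)(K+v)}|x\rangle\,ds .
\]
These derivatives are non-negative, because $K+v$ has non-negative off-diagonal entries. Moreover, $\sum_x\partial_xZ=\sum_{x,y}\partial_x\partial_yZ=Z$. Hence $\sum_{x,y}|\partial_x\partial_y\ln Z|\leq2$. Take $V,W$ independent and set $V_t:=\sqrt t\,V+\sqrt{1-t}\,W$. Gaussian integration by parts gives
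\[
\frac{d}{dt}\,\E\left[\ln Z(V_t)\right]=\frac12\sum_{x,y\in S}(C_V-C_W)(x,y)\ \E\left[(\partial_x\partial_y\ln Z)(V_t)\right],
\]
and the claim follows by integrating over $t\in(0,1)$.
\end{proof}

With $K=\beta\Gamma T$, the lemma shows that replacing $U_p$ by the process~\eqref{eq:pure} changes $\E[\Phi_{p,N}(\beta,\Gamma)]$ by at most $\beta^2\sup_x|c_{p,N}(x)-x^p|$, which vanishes as $N\to\infty$. \emph{From now on we therefore assume $c_{p,N}(x)=x^p$.} We also assume $\beta>0$, since the case $\beta=0$ is trivial.

\subsection{Lower bound}

The reduction to the classical model is that of~\cite[Lemma~2.1]{MW20}. For the classical model we compare with a REM on a set of well-separated configurations, obtained by the greedy Gilbert--Varshamov construction. A comparison with independent energies is used for a related large-$p$ ground-state problem in~\cite[Prop.~5.8]{AGK26}.

\begin{proposition}\label{prop:lower}
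For all $\beta,\Gamma$: \quad $\displaystyle\liminf_{p\to\infty}\liminf_{N\to\infty}\E\left[\Phi_{p,N}(\beta,\Gamma)\right]\geq\Phi_\infty(\beta,\Gamma)$.
\end{proposition}

\begin{proof}
Jensen's inequality gives $\langle\bs|e^{-\beta H_{p,N}}|\bs\rangle\geq e^{-\beta\langle\bs|H_{p,N}|\bs\rangle}=e^{-\beta U_p(\bs)}$. Since the pressure is a convex function of the centered vector $U_p$, its expectation is also at least its value at $U_p=0$. Thus
\begin{equation}\label{eq:two}
\E\left[\Phi_{p,N}(\beta,\Gamma)\right]\geq\max\left\{\E\left[\Phi_{p,N}(\beta,0)\right],\ \ln\cosh(\beta\Gamma)\right\},
\end{equation}
and it suffices to treat $\Gamma=0$.

Fix $\kappa\in(0,1)$ and let $n:=\lfloor\kappa N\rfloor$. Choose $q\in(0,1)$ so close to $1$ that $\gamma(\frac{1-q}{2})<(1-\kappa)\ln2$, where $\gamma(x):=-x\ln x-(1-x)\ln(1-x)$. For any $\bs$, the number of $\bt$ with $|r_N(\bs,\bt)|>q$ is at most $2\exp(N\gamma(\frac{1-q}{2}))$, which is less than $2^{N-n}$ for large $N$. Picking configurations one at a time, we hence find a set $S\subset\Q$ of size $2^n$ in which distinct elements satisfy $|r_N(\bs,\bt)|\leq q$.

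On $S$, the covariance matrix of $U_p$ differs entrywise by at most $\max\{N-n,Nq^p\}$ from that of a REM with $n$ spins. We restrict the partition function to $S$ and apply Lemma~\ref{lem:compare} with $K=0$. By~\eqref{eq:REM},
\[
\liminf_{N\to\infty}\E\left[\Phi_{p,N}(\beta,0)\right]\geq\kappa\,\Phi_\infty(\beta,0)-(1-\kappa)\ln2-\beta^2\max\{1-\kappa,\,q^p\}.
\]
Now let $p\to\infty$ and then $\kappa\uparrow1$.
\end{proof}

\subsection{Near-orthogonality of potential and field}

If two self-adjoint matrices have product zero, the non-zero eigenvalues of their sum are those of the two summands. The next lemma is a stable form of this fact. Its proof is the block-matrix argument behind Kittaneh's refinement of a norm inequality of Davidson and Power~\cite{DP86,Kit97,Kit02}.

\begin{lemma}\label{lem:trace}
For any self-adjoint matrices $A,B$ of the same size:
\[
\tr e^{A+B}\leq e^{\sqrt{\|AB\|}}\left(\tr e^{|A|}+\tr e^{|B|}\right).
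\]
\end{lemma}

\begin{proof}
Consider the block row $X:=\big(\,|A|^{1/2}\ \ |B|^{1/2}\,\big)$ and let $Y:=|A|^{1/2}|B|^{1/2}$. Then
\[
A+B\leq|A|+|B|=XX^*,\qquad
X^*X=\begin{pmatrix}|A|&Y\\Y^*&|B|\end{pmatrix}\leq\begin{pmatrix}|A|&0\\0&|B|\end{pmatrix}+\|Y\| .
\]
The eigenvalues of $X^*X$ are those of $XX^*$ together with additional zeros. As $\tr\exp(\cdot)$ is monotone on self-adjoint matrices,
\[
\tr e^{A+B}\leq\tr e^{XX^*}\leq\tr e^{X^*X}\leq e^{\|Y\|}\left(\tr e^{|A|}+\tr e^{|B|}\right).
\]
Finally, $\|Y\|^2$ is an eigenvalue of $YY^*=|A|^{1/2}|B||A|^{1/2}$, and hence of $|A||B|$. By polar decomposition, $|A||B|$ equals $AB$ up to unitary factors on the left and right. Therefore $\|Y\|^2\leq\|AB\|$.
\end{proof}

Both $\|U_p\|$ and $\|T\|$ are of order $N$. The key point of the proof is that the norm of their product is only a small multiple of $N^2$ when $p$ is large.

\begin{lemma}\label{lem:product}
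For every $p\geq2$: \quad $\displaystyle\limsup_{N\to\infty}N^{-4}\,\E\left[\|U_pT\|^2\right]\leq\frac5p$.
\end{lemma}

\begin{proof}
Let $N\geq4$ and abbreviate $U=U_p$. The correlations at Hamming distance one and two are $a:=(1-2/N)^p$ and $b:=(1-4/N)^p$, and they satisfy $b\leq a^2<1$. We subtract from the energy of each neighbor of $\bs$ its conditional mean given $U(\bs)$:
\[
\xi_j(\bs):=U(F_j\bs)-a\,U(\bs),\qquad|\xi(\bs)|^2:=\sum_{j=1}^N\xi_j(\bs)^2 .
\]
These differences are the matrix elements of $TU-a\,UT$. Indeed, by the Cauchy--Schwarz inequality,
\[
\|(TU-a\,UT)\psi\|^2=\sum_{\bs}\Big|\sum_{j=1}^N\xi_j(\bs)\,\psi(F_j\bs)\Big|^2\leq N\max_{\bs}|\xi(\bs)|^2\,\|\psi\|^2 .
\]
Since $TU$ is the adjoint of $UT$, the two have the same norm. The triangle inequality thus yields
\begin{equation}\label{eq:key}
(1-a)\,\|UT\|\leq\|TU-a\,UT\|\leq\sqrt N\,\max_{\bs}|\xi(\bs)| .
\end{equation}

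For fixed $\bs$, the vector $\xi(\bs)\in\mathbb{R}^N$ is a centered Gaussian with
\[
\E\left[\xi_j(\bs)\,\xi_k(\bs)\right]=N(1-b)\,\delta_{jk}-N(a^2-b).
\]
As $a^2\geq b$, all eigenvalues $\lambda_i$ of this covariance matrix are at most $N(1-b)\leq4p$. Consequently $\E[e^{|\xi(\bs)|^2/(16p)}]=\prod_{i=1}^N\big(1-\frac{\lambda_i}{8p}\big)^{-1/2}\leq2^{N/2}$, and by Jensen's inequality
\[
\E\Big[\max_{\bs}|\xi(\bs)|^2\Big]\leq16p\,\ln\sum_{\bs}\E\left[e^{|\xi(\bs)|^2/(16p)}\right]\leq(24\ln2)\,pN\leq20\,pN .
\]
Inserting this into~\eqref{eq:key} gives $\E[\|UT\|^2]\leq20\,pN^2/(1-a)^2$. The claim follows because $N(1-a)\to2p$.
\end{proof}

\subsection{Upper bound}

It remains to combine the last two lemmas with the usual fractional-moment bound for the REM.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:trace} with $A=-\beta U_p$ and $B=\beta\Gamma T$, together with $e^{|x|}\leq e^x+e^{-x}$, gives
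\[
\ln\tr e^{-\beta H_{p,N}}\leq\beta\sqrt{\Gamma\,\|U_pT\|}+\ln R,
\qquad
R:=\sum_{\bs\in\Q}e^{\beta|U_p(\bs)|}+2\big(2\cosh(\beta\Gamma)\big)^N .
\]
Let $m:=\min\{1,\beta_c/\beta\}$, so that $\ln2+\frac12m^2\beta^2=m\,(\ln2+\Phi_\infty(\beta,0))$. Since $x\mapsto x^m$ is subadditive and each $U_p(\bs)$ has variance $N$,
\[
\E\left[R^m\right]\leq2\cdot2^Ne^{Nm^2\beta^2/2}+2\big(2\cosh(\beta\Gamma)\big)^{mN}\leq4\,e^{mN(\ln2+\Phi_\infty(\beta,\Gamma))} .
\]
Jensen's inequality, in the forms $\E[\ln R]\leq m^{-1}\ln\E[R^m]$ and $\E[\|U_pT\|^{1/2}]\leq\E[\|U_pT\|^2]^{1/4}$, now shows that
\begin{equation}\label{eq:upper}
\E\left[\Phi_{p,N}(\beta,\Gamma)\right]\leq\Phi_\infty(\beta,\Gamma)+\frac{\ln4}{mN}+\beta\sqrt\Gamma\,\Big(N^{-4}\,\E\left[\|U_pT\|^2\right]\Big)^{1/4}.
\end{equation}
By Lemma~\ref{lem:product}, this implies~\eqref{eq:rate}. Letting $p\to\infty$ and using Proposition~\ref{prop:lower}, we conclude that both limits in~\eqref{eq:main} exist and equal $\Phi_\infty(\beta,\Gamma)$.
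\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AGK26} O.~Al-Ghattas, D.~Gamarnik, B.~T.~Kiani. Beyond light cones: State preparation complexity in quantum spin glasses. arXiv:2610.02166 (2026).

\bibitem{Bov06} A.~Bovier. \emph{Statistical Mechanics of Disordered Systems: A Mathematical Perspective}. Cambridge University Press, 2006.

\bibitem{BKL02} A.~Bovier, I.~Kurkova, M.~L\"owe. Fluctuations of the free energy in the REM and the $p$-spin SK models. \emph{Ann. Probab.} 30, 605--651 (2002).

\bibitem{Cra07} N.~Crawford. Thermodynamics and universality for mean field quantum spin glasses. \emph{Commun. Math. Phys.} 274, 821--839 (2007).

\bibitem{DP86} K.~R.~Davidson, S.~C.~Power. Best approximation in $C^*$-algebras. \emph{J. Reine Angew. Math.} 368, 43--62 (1986).

\bibitem{Der81} B.~Derrida. Random-energy model: An exactly solvable model of disordered systems. \emph{Phys. Rev. B} 24, 2613--2626 (1981).

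\bibitem{DT90} V.~Dobrosavljevic, D.~Thirumalai. $1/p$ expansion for a $p$-spin interaction spin-glass model in a transverse field. \emph{J. Phys. A} 23, L767 (1990).

\bibitem{FT05} J.~Friedman, J.-P.~Tillich. Generalized Alon--Boppana theorems and error-correcting codes. \emph{SIAM J. Discrete Math.} 19, 700--718 (2005).

\bibitem{Gol90} Y.~Y.~Goldschmidt. Solvable model of the quantum spin glass in a transverse field. \emph{Phys. Rev. B} 41, 4858 (1990).

\bibitem{GT02} F.~Guerra, F.~L.~Toninelli. The thermodynamic limit in mean field spin glass models. \emph{Commun. Math. Phys.} 230, 71--79 (2002).

\bibitem{Kit97} F.~Kittaneh. Norm inequalities for certain operator sums. \emph{J. Funct. Anal.} 143, 337--348 (1997).

\bibitem{Kit02} F.~Kittaneh. Norm inequalities for sums of positive operators. \emph{J. Operator Theory} 48, 95--103 (2002).

\bibitem{KMW25} A.~Kouraich, C.~Manai, S.~Warzel. The quantum random energy model is the limit of quantum $p$-spin glasses. arXiv:2505.02458 (2025).

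\bibitem{MW20} C.~Manai, S.~Warzel. Phase diagram of the quantum random energy model. \emph{J. Stat. Phys.} 180, 654--664 (2020).

\bibitem{MW21} C.~Manai, S.~Warzel. The quantum random energy model as a limit of $p$-spin interactions. \emph{Rev. Math. Phys.} 33, 2060013 (2021).

\bibitem{MW25} C.~Manai, S.~Warzel. A Parisi formula for quantum spin glasses. \emph{Electron. J. Probab.} (2025).

\bibitem{Tal00} M.~Talagrand. Rigorous low-temperature results for the mean field $p$-spins interaction model. \emph{Probab. Theory Relat. Fields} 117, 303--360 (2000).

\end{thebibliography}

\end{document}
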